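# Homoclinic Orbits, Torus Doubling and Chaotic Attractors in a Damped-Driven Diatomic Granular Crystal: A Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations on a 20-bead dimer granular crystal, driven at one end inside its band gap, have suggested that homoclinic orbits of a saddle periodic state and doublings of invariant tori give rise to chaotic attractors. We prove that these phenomena occur in the Hertzian equations of motion for every even number of beads $N\ge4$, provided that the end spring is soft and the damping and mass ratio are small. The saddle of the middle branch has a homoclinic orbit, which we locate by an explicit balance between damping and radiation into the chain. Nearby there are attracting tori that have doubled any prescribed number of times, followed by an attractor containing a transverse homoclinic tangle. All of these coexist with the stable low-amplitude state, and no contact between beads ever opens.

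## I. Introduction

Chains of elastic beads in Hertzian contact are a standard setting for nonlinear lattice dynamics, because a static load tunes them from nearly linear to strongly nonlinear [1,2]. Alternating two kinds of bead opens a gap in the spectrum. A weak drive in a gap does not propagate, but a stronger one can trigger a bifurcation after which it does. This effect has been used for switching and rectification [3].

With damping and driving present, periodic responses and their local bifurcations can be followed by continuation. Chaos is harder to establish. It depends on how invariant manifolds intersect, here in a phase space of dimension $2N$.

Hoogeboom *et al.* [4] studied a 20-bead aluminum–steel chain. They found a saddle-node bifurcation between a stable lower branch and an unstable middle branch, and a chaotic response that they tentatively linked to loss of contact. Pozharskiy, Kevrekidis and Kevrekidis [5] then computed the one-dimensional unstable manifold of the middle-branch saddle and inferred homoclinic tangles from its shape. They also resolved two apparent doublings of an invariant torus and speculated that a narrow chaotic regime follows. The stable manifold was not computed, and we know of no proof of these phenomena for any parameters of this crystal.

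Related results concern amplitude equations. Saddle-focus homoclinic orbits have been found numerically in two driven Kerr resonators [6,7]. They have been proved to exist in perturbations of integrable truncations and discretizations of the nonlinear Schrödinger (NLS) equation [8,9]. That such orbits produce chaos is due to Shilnikov [10,11], and the rescaling of return maps to the quadratic family is developed in [12,13]. Torus doubling as a weakly forced period-doubling cascade goes back to [14].

Our aim is to prove the scenario for the granular chain itself, at any length and with no unverified genericity hypothesis. The main difficulty is that all the other modes decay at one common rate, so a homoclinic orbit need not produce an attractor. We therefore construct the orbit very close to the saddle-node, where the instability is as weak as the damping. The result is asymptotic and does not cover the particular mass ratio and damping of [4,5].

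## II. Theoretical Setup

The chain has $N=2n$ beads, with $n\ge2$. The light beads have displacements $x_j$ and the heavy beads $y_j$, for $j=1,\dots,n$. The first bead is light and touches the actuator $y_0=\alpha\cos\omega t$. The last is loaded by a spring of stiffness $k>0$. In units of the light mass, the static load and the static overlap, the model of [5] reads

$$
\begin{aligned}
\ddot x_j+\gamma\dot x_j&=f(y_{j-1}-x_j)-f(x_j-y_j),\\
\ddot y_j+\gamma\dot y_j&=\bar m\,[f(x_j-y_j)-f(y_j-x_{j+1})]\qquad(j<n),\\
\ddot y_n+\gamma\dot y_n&=\bar m\,[f(x_n-y_n)-ky_n],
\end{aligned}\tag{1}
$$

where $f(u)=[1+u]_+^{3/2}-1$ and $\bar m$ is the mass ratio. The band gap is $3\bar m<\omega^2<3$. The spring is part of the experiment, with $k\approx2\times10^{-4}$. The computations of [4] replace it by a free end, but our proof needs it.

Let $P$ be the stroboscopic map over one period of the drive. Its fixed points are periodic solutions of (1), and its invariant circles are invariant two-tori. An *attractor* is a compact invariant set that uniformly attracts a neighborhood of itself. We call it *chaotic* if it has positive topological entropy.

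The following constants depend only on $N$ and $k$:

$$
\sigma=\frac{8k}{9+(6N-8)k}\in(0,\tfrac12),\qquad \nu=1+\frac\sigma3,\qquad \Gamma_*=\frac{\nu c^2}{8\pi},
$$

$$
c=\sqrt3\,\sin(2\pi\sigma)\int_1^\infty e^{-(3+\sigma)y/2}\Big(\frac{y-1}{y+1}\Big)^{2\sigma}\Big[1-\frac4{(1+y)^2}\Big]dy .\tag{2}
$$

Note that $c>0$, and that $c\to0$ as $k\to0$.

## III. Analytical Methods

We reduce (1) to a discrete NLS equation by an exact change of variables. Small mass ratios were exploited in [15,16], and related reductions for Klein–Gordon lattices appear in [17]. Put

$$
\bar m=\varepsilon^2,\qquad \omega^2=3-\varepsilon^2\Delta,\qquad \gamma=\varepsilon^2\hat\gamma,\qquad \alpha=\varepsilon^3\hat\alpha,
$$

$$
\kappa=\frac3{4\Delta},\qquad \beta=\frac{\sqrt3\,\hat\gamma}{\Delta},\qquad h=\frac{9\hat\alpha}{4\Delta\sqrt{8(1+\sigma)\Delta}} .\tag{3}
$$

The *envelope equation* for $a\in\mathbb C^n$, written $\dot a=F(a)$, is

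$$
i\dot a_j=\big(1+\sigma|a|^2-(1+\sigma)|a_j|^2-i\beta\big)a_j+\kappa(Ba)_j-h\delta_{j1}.\tag{4}
$$

Here $(Ba)_1=a_1+a_2$, $(Ba)_j=a_{j-1}+2a_j+a_{j+1}$ for $j\ge2$, and $a_{n+1}=0$.

**Lemma 1.** *Let $\Delta>0$, $\hat\gamma$ and $\hat\alpha$ range over compact sets. On any fixed ball of $(a,\zeta)\in\mathbb C^n\times\mathbb C^n$, and for small $\varepsilon$, a change of variables with the period of the drive turns (1) into*

$$
\dot a=F(a)+\varepsilon R_1,\qquad \dot\zeta=-(\beta+i\varepsilon^{-1}S)\zeta+\varepsilon R_2\tag{5}
$$

*in the slow time $\varepsilon^2\Delta t/(2\omega)$. The matrix $S$ is real, symmetric and positive definite. The time-periodic terms $R_{1,2}$ and their derivatives in $(a,\zeta)$ are bounded uniformly in $\varepsilon$. All displacements are $O(\varepsilon)$.*

*Proof.* As in [16], use $\xi_j=x_j-\frac12(y_{j-1}+y_j)$ and $d_j=y_{j-1}-y_j$. With $x_{n+1}=\xi_{n+1}=0$, define $\psi,Y,V$ by

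$$
\xi=\varepsilon(\psi e^{-i\omega t}+\text{c.c.}),\qquad \dot\xi=\varepsilon(-i\omega\psi e^{-i\omega t}+\text{c.c.}),
$$

$$
Y_j=\varepsilon^{-2}y_j+\tfrac12(x_j+x_{j+1}),\qquad \dot Y=\varepsilon V .
$$

On bounded sets all contacts are closed, and $f(u)=\frac32u+\frac38u^2-\frac1{16}u^3+O(u^4)$. The forces on the $j$th light bead are $f(d_j/2\mp\xi_j)$. Hence

$$
\ddot\xi_j+\gamma\dot\xi_j+3\xi_j=-\tfrac34d_j\xi_j+\tfrac18\xi_j^3-\tfrac34\varepsilon^2(B\xi)_j+\tfrac32\alpha\,\delta_{j1}\cos\omega t+O(\varepsilon^4),
$$

$$
\ddot Y_j+\gamma\dot Y_j=\bar f_j-\bar f_{j+1}.
$$

Here $\bar f_j=\frac34d_j+\frac38\xi_j^2+O(\varepsilon^4)$ is the mean of the two forces, and $\bar f_{n+1}=ky_n$.

Set $Y_0=0$, $D_j=Y_{j-1}-Y_j$, $\Phi_j=\frac34(D_j+|\psi_j|^2)$ and $\Phi_{n+1}=kY_n$. Up to $O(\varepsilon^3)$ and terms of zero mean in $t$,

$$
\begin{aligned}
2i\omega\dot\psi_j&=\varepsilon^2\Big[\big(\Delta-i\omega\hat\gamma+\tfrac34D_j-\tfrac38|\psi_j|^2\big)\psi_j+\tfrac34(B\psi)_j-\tfrac34\hat\alpha\,\delta_{j1}\Big],\\
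\dot Y_j&=\varepsilon V_j,\qquad \dot V_j=\varepsilon(\Phi_j-\Phi_{j+1})-\gamma V_j .
\end{aligned}\tag{6}
$$

The zero-mean term in $\dot V$ is $O(\varepsilon)$ and involves only $\psi$ and $t$. Subtract its zero-mean primitive from $V$. Since $\dot\psi=O(\varepsilon^2)$, this costs $O(\varepsilon^3)$ and adds a zero-mean $O(\varepsilon^2)$ term to $\dot Y$. Remove the zero-mean $O(\varepsilon^2)$ terms of $\dot\psi$ and $\dot Y$ in the same way. Then (6) holds with errors $O(\varepsilon^3)$.

The balance $\Phi_1=\dots=\Phi_{n+1}$ has a unique solution $Y_*(\psi)$. Because $\sum D_j=-Y_n$, it satisfies

$$
\tfrac34D_j=-\tfrac34|\psi_j|^2+\frac{3k}{4kn+3}|\psi|^2 .
$$

Inserting this in (6), with $\psi=\frac13\sqrt{8(1+\sigma)\Delta}\,a$, gives (4).

Write $\Phi_j-\Phi_{j+1}=-[K(Y-Y_*)]_j$, where $K$ is the positive definite Hessian of $\frac38\sum D_j^2+\frac k2Y_n^2$. Put $\zeta=K^{1/2}(Y-Y_*)+iV$ and $S=(2\omega/\Delta)K^{1/2}$. In slow time, up to $O(\varepsilon)$,

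$$
\dot a=F(a)+F_1(a)\operatorname{Re}\zeta,\qquad \dot\zeta=-i\varepsilon^{-1}S\zeta-\beta(\zeta-\bar\zeta)+F_2(a).
$$

The term $F_2$ does not involve $\zeta$, because $Y_*$ depends only on the $|\psi_j|$, while $D_j$ only rotates the phase of $\psi_j$. The variables

$$
a+\varepsilon F_1(a)S^{-1}\operatorname{Im}\zeta,\qquad \zeta+i\varepsilon S^{-1}\big(F_2(a)+\tfrac\beta2\bar\zeta\big)
$$

then satisfy (5). ∎

From now on $t$ denotes slow time.

**Passing from (4) to the chain.** Let $P^L$ be the iterate of $P$ whose duration is closest to 1. In the variable $e^{iSt/\varepsilon}\zeta$ the large term of (5) disappears. Gronwall's inequality gives, in $C^1$ on bounded sets,

$$
P^L(a,\zeta)=\big(\phi(a),\,e^{-\beta}\mathcal U\zeta\big)+O(\varepsilon),\tag{7}
$$

where $\phi$ is the time-one map of (4) and $\mathcal U$ is unitary.

The unitary group is compact, so the persistence theorems [18] apply for all small $\varepsilon$. Hyperbolic equilibria of (4) become hyperbolic fixed points of $P^L$, and hyperbolic limit cycles become normally hyperbolic invariant circles. The $\zeta$ directions are stable, and compact pieces of the invariant manifolds move little in $C^1$.

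Each such object is the maximal invariant set of $P^L$ in a neighborhood independent of $\varepsilon$. Since $P$ commutes with $P^L$ and is $O(\varepsilon)$-close to the identity, the object is also invariant under $P$.

## IV. Analytical Findings

**Theorem.** *For every even $N\ge4$ there is $k_0>0$ with the following property. Fix $0<k<k_0$, an integer $M\ge1$ and $0<\eta<\frac12$. Let $\gamma=\hat\gamma\bar m$, with $\hat\gamma>0$ sufficiently small and then $\bar m$ sufficiently small. There is an arc of drives $(\omega,\alpha)$, with $\omega$ in the band gap, on which*

$$
3-\omega^2\simeq\frac{3\sqrt3}{16}\,\Gamma_*\frac{\bar m^2}{\gamma},\qquad \alpha\simeq\frac{16}{27}\sqrt{\frac{2(1+\sigma)}3}\,(3-\omega^2)^{3/2}\tag{8}
$$

*hold with relative error at most $\eta$, and on which $P$ behaves as follows.*

*(a) There is a stable fixed point, and a saddle with exactly one unstable multiplier. One side of the saddle's unstable manifold converges to the stable point.*

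*(b) At some point of the arc, the other side intersects the saddle's stable manifold.*

*(c) On successive subarcs $I_0,\dots,I_M$ there is an attracting invariant circle with $1,2,\dots,2^M$ loops.*

*(d) On a further subarc there is a chaotic attractor that contains neither fixed point. It contains an invariant circle of saddle type whose stable and unstable manifolds have a transverse homoclinic intersection.*

*All beads stay in contact on these sets. Properties (a), (c) and (d) persist under small changes of all parameters.*

Parts (a) and (b) hold for every $k>0$.

We parametrize the arc by

$$
\Gamma=\frac\beta{\kappa^2}=\frac{16\,\hat\gamma\Delta}{3\sqrt3}\ \in\ \mathcal I=[(1-\eta)\Gamma_*,(1+\eta)\Gamma_*].
$$

Then $\kappa=4\hat\gamma/(\sqrt3\,\Gamma)$ is small. We study (4) first and choose $\varepsilon$ last.

### A. The saddle near the fold

Equation (4) has the form $i\dot a=\partial H/\partial\bar a-i\beta a$, with

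$$
H=|a|^2+\tfrac\sigma2|a|^4-\tfrac{1+\sigma}2\sum|a_j|^4+\kappa\,\bar a\cdot Ba-2h\operatorname{Re}a_1 .
$$

To find equilibria, take $a_1$ real and solve the equations $j\ge2$ by the implicit function theorem. The first equation gives $h$, which a phase rotation makes positive. As $\kappa\to0$ we get $h\to|a_1|-|a_1|^3$. The lower and middle branches therefore meet in a fold near

$$
a_1=r=1/\sqrt3,\qquad h=h_*=2r/3 .
$$

The linearization is $-\beta$ plus a Hamiltonian matrix. Near the fold that matrix has a small pair of eigenvalues $\pm\ell$, with $\ell^2\to(3|a_1|^2-1)(1-|a_1|^2)$. So there is a unique equilibrium $a^s$ near the fold with $\ell=(1+\sqrt2)\beta$. Its value $h=h_*+O(\kappa)$ defines the arc, and (3) gives (8).

Let $B'$ be the block of $B$ on sites $2,\dots,n$. Its eigenvalues and orthonormal eigenvectors are

$$
b_m=2+2\cos\frac{m\pi}n,\qquad U_{jm}=\sqrt{\frac2n}\sin\frac{jm\pi}n,\qquad 1\le j,m\le n-1 .
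$$

The other eigenvalues of the Hamiltonian matrix are $\mp i\nu_m$, where $\nu_m=\nu_0+\kappa b_m+O(\kappa^2)$ and $\nu_0=1+\sigma|a^s|^2=\nu+O(\kappa)$. The $\nu_m$ are real, because their spacing has order $\kappa$ and the spectrum is symmetric about the imaginary axis. The spectrum at $a^s$ is thus

$$
\sqrt2\,\beta,\qquad -(2+\sqrt2)\beta,\qquad -\beta\pm i\nu_m .\tag{9}
$$

Since $\sqrt2$ is irrational, comparing real parts shows that (9) has no resonances. A smooth family of vector fields can be $C^s$-linearized near a nonresonant hyperbolic equilibrium, jointly in the parameter, for any finite $s$ [19]. We use this only at fixed $\hat\gamma$.

Estimates uniform in $\kappa$ need other coordinates. Put $w=a-a^s$, $w'=(w_2,\dots,w_n)$ and $\Omega=\operatorname{diag}(\nu_m)$.

**Lemma 2.** *On a neighborhood of $a^s$ independent of $\kappa$ there are coordinates $(q,p,z)\in\mathbb R^2\times\mathbb C^{n-1}$, with $q=\operatorname{Re}w_1+O(\kappa|w|)$ and $w'=Uz+O(\kappa|w|)$, in which*

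$$
\begin{aligned}
\dot q&=p,\\
\dot p&=-2\beta p+(\ell^2-\beta^2)q+h_*\big(3q^2-\tfrac94p^2-\sigma|z|^2\big)+O(\kappa\rho^2+\rho^3),\\
\dot z&=-(\beta+i\Omega+i\vartheta)z+i\mathcal N(z)+O(\kappa^2\rho^2+\kappa\rho^3).
\end{aligned}\tag{10}
$$

*Here $\rho^2=q^2+p^2+|z|^2$, $\vartheta=O(\rho)$ is a real scalar, and $(U\mathcal N)_j=(1+\sigma)|(Uz)_j|^2(Uz)_j$.*

*Proof.* Treat the off-diagonal coupling $\kappa_1$ between sites 1 and 2 as an independent parameter. The system, and the definition of $a^s$, are symmetric under $(\kappa_1,a_2,\dots,a_n)\mapsto-(\kappa_1,a_2,\dots,a_n)$.

Let $\Pi_0$ and $\Pi_-$ be the spectral projections for the eigenvalues near $0$ and near $-i\nu$. Define $q=\operatorname{Re}(\Pi_0w)_1$, $p=\dot q$ and $\hat z=(\Pi_-w)'$, extending $w\mapsto w'$ complex-linearly to the complexified space. Under the symmetry, $q$ and $p$ are even and $\hat z$ is odd.

The linear part of $\dot p$ follows from the eigenvalues $-\beta\pm\ell$. At $\kappa=\kappa_1=0$, with $v=\operatorname{Im}w_1$, Eq. (4) gives

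$$
\dot q=(\tfrac23-2rq)v+O(\rho^3),\qquad \dot v=r(3q^2+v^2-\sigma|w'|^2)+O(\rho^3).
$$

This yields the quadratic part of $\dot p$.

The linear part of the $\hat z$ equation is $-[\beta+i(\nu_0+\kappa B'+O(\kappa_1^2))]\hat z$. At $\kappa_1=0$ we have $\hat z=w'$, and the nonlinear part is exactly

$$
-i\vartheta\hat z_j+i(1+\sigma)|\hat z_j|^2\hat z_j,\qquad \vartheta=\sigma(|a|^2-|a^s|^2).
$$

By the symmetry, the nonlinear terms of first order in $\kappa_1$ are even in $\hat z$. Their quadratic monomials therefore involve $(q,p)$ alone, or $\hat z$ and its conjugate alone.

At $\kappa=0$ these monomials have frequencies $0$ and $\pm2\nu$, which differ from $\nu$. A substitution $\hat z\mapsto\hat z+\kappa_1Q$ with $Q$ quadratic removes them. For $\kappa_1=\kappa$ it leaves an error $O(\kappa^2\rho^2+\kappa\rho^3)$.

Finally, $B'$ has simple eigenvalues, so a complex matrix $U+O(\kappa)$ diagonalizes the linear part. It leaves the scalar $\vartheta$ unchanged and alters the cubic term by $O(\kappa\rho^3)$. ∎

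*Proof of (a).* Scale $q$ and $z$ by $\beta^2$, $p$ by $\beta^3$, and time by $1/\beta$. Up to $O(\kappa)$ in $C^1$, (10) becomes

$$
\ddot q+2\dot q=(2+2\sqrt2)q+h_*(3q^2-\sigma|z|^2),\qquad \dot z=-(1+i\Omega/\beta)z .
$$

On $z=0$ this is a damped particle in a cubic potential. The side $q<0$ of the unstable manifold loses energy and falls to the bottom of the well, which is a hyperbolic sink. As in (7), the fast rotation of $z$ is unitary, so this picture persists for small $\kappa$. The sink is the lower-branch equilibrium. By (7) the picture also holds for $P$. ∎

### B. Saddle invariant manifolds

We now follow the side $q>0$. Fix a small $\delta>0$ and take $\kappa\le\delta^2$ sufficiently small. In this subsection and in Lemma 5, constants $C$ and $O(\cdot)$ terms are independent of $\delta$, $\kappa$ and $\Gamma$.

Let $\tilde H(w)=H(a^s+w)-H(a^s)-dH(a^s)w$. Then $i\dot w=\partial\tilde H/\partial\bar w-i\beta w$, so

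$$
\frac{d\tilde H}{dt}=2\beta\operatorname{Im}(\bar w\cdot\dot w)=-\beta\,d\tilde H(w)w=-2\beta\tilde H+O(\beta|w|^3).\tag{11}
$$

Define $E=\tilde H-\nu|z|^2$, $W=p+2\beta q+2qp$, and

$$
\mathcal S=\{0\le q\le\delta,\ |p|\le\delta,\ |z|\le(c+1)\kappa\}.
$$

**Lemma 3.** *In $\mathcal S$,*

$$
E=\tfrac32p^2(1+O(\delta))-2rq^3(1+O(\delta))+O(\delta\kappa^2).\tag{12}
$$

*Along an orbit segment $[t_0,t]$ in $\mathcal S$, of any length,*

$$
|z(t)|+\frac\beta2\int_{t_0}^t|z|\le|z(t_0)|+C\delta\kappa\,[W(t)-W(t_0)],\tag{13}
$$

$$
\int_{t_0}^t\rho^2\le C,\qquad |E(t)-E(t_0)|\le C\delta\kappa^2.\tag{14}
$$

*Proof.* At $\kappa=0$, $E$ is even in $z$ and has no quadratic term in $z$. So the terms of $E$ that contain $z$ are $O(\kappa|z|\rho+|z|^2\rho)=O(\delta\kappa^2)$.

On $z=0$ the quadratic part of $\tilde H$ is invariant under the linear Hamiltonian flow. It therefore equals $(\frac32+O(\kappa))[(p+\beta q)^2-\ell^2q^2]$. At $\kappa=0$ the cubic part is $-2rq^3+O(qp^2)$. This gives (12).

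By (10), $\frac d{dt}(qp)=p^2+O(\delta\rho^2)$. Since $q\ge0$, $3h_*>1$, $2-\frac94h_*>1$ and $\sigma h_*<1$, we obtain

$$
\dot W\ge\rho^2-2|z|^2,\qquad \frac{d|z|}{dt}\le-\beta|z|+C\delta\kappa\rho^2.\tag{15}
$$

Combining these inequalities, for small $\delta$,

$$
\frac d{dt}\big(|z|-C\delta\kappa W\big)\le-\beta|z|+2C\delta\kappa|z|^2\le-\frac\beta2|z| .
$$

This is (13). As $|W|\le2\delta$, it implies $\int|z|\le C/\kappa$ and $\int|z|^2\le C$. Then (15) gives $\int\rho^2\le C$, and the identity for $qp$ gives $\int p^2\le C\delta$.

Finally, (10) and (11) give $\dot E=-2\beta E+O(\delta\kappa^2\rho^2)$. Since $|E|\le C(p^2+\delta\rho^2)$, integration completes (14). ∎

Near a parameter with a homoclinic orbit, let $\mu(\Gamma)$ measure the displacement of the returning unstable manifold from the local stable manifold. We take $\mu>0$ when the orbit leaves again on the side $q>0$. Up to a positive smooth factor, $\mu$ is analytic in $\Gamma$.

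**Proposition 4.** *For small $\hat\gamma$, Eq. (4) has a homoclinic orbit to $a^s$ at some $\Gamma_0$ in the interior of $\mathcal I$, where $\mu$ has a zero of finite odd order.*

*Proof. Departure.* The side $q>0$ starts in $\mathcal S$ with $p>0$. Lemma 3 with $t_0=-\infty$ gives $|z|\le C\delta\kappa W$ and $|E|\le C\delta\kappa^2$. By (12), $|p|=O(\delta^{3/2})$.

At a first zero of $p$ we would have $W=2\beta q$, hence $|z|\ll q$. Then (10) would give $\dot p>0$, which is impossible at such a zero. So $q$ increases, and since $\int q^2\le C$ it reaches $\delta$. At that moment $|z|=O(\delta^2\kappa)$ and $\tilde H=O(\delta\kappa^2)$.

*The pulse.* At $\kappa=0$ and $w'=0$, the first site obeys $i\dot a_1=(1-|a_1|^2)a_1-h_*$. Substitution verifies the solution

$$
a_1=r-\frac{4r}{(1-is)^2},\qquad |a_1|^2=\frac13+\frac8{3(1+s^2)},\qquad s=\frac{2t}3 .\tag{16}
$$

It leaves and re-enters $\mathcal S$ at times $\mp t_\delta$, with $t_\delta$ of order $\delta^{-1/2}$. Its exit point is the only point with $q=\delta$, $0\le p\le\delta$, $z=0$ and $E=0$. So, as $\kappa\to0$, our orbit converges to (16) on $[-t_\delta,t_\delta]$, and it re-enters $\mathcal S$ at a time $t_1\to t_\delta$.

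Along (16),

$$
\int\operatorname{Im}(\bar w_1\dot w_1)\,dt=\frac{32}3\int\frac{ds}{(1+s^2)^3}=4\pi .
$$

Hence (11) gives $\tilde H(t_1)=\kappa^2(8\pi\Gamma+O(\delta))$.

On the same interval $w_j=O(\delta\kappa)$ for $j\ge3$. Since $a^s_2=-\kappa r/\nu+O(\kappa^2)$, the function $u=w_2/\kappa$ starts at size $O(\delta)$ and obeys

$$
i\dot u=(1+\sigma|a_1|^2)u+w_1-\frac{\sigma r}\nu\big(|a_1|^2-\tfrac13\big)+o(1).
$$

Up to $O(\sqrt\delta)$, $|u(t_1)|$ is therefore the modulus of

$$
6r\int_{-\infty}^\infty e^{i(3+\sigma)s/2}\Big(\frac{1+is}{1-is}\Big)^{2\sigma}\Big[\frac1{(1-is)^2}+\frac{2\sigma}{(3+\sigma)(1+s^2)}\Big]ds .
$$

Wrap the contour around the cut $s=iy$, $y\ge1$. The jump contributes a factor $2\sin2\pi\sigma$ and the weight $\Psi=\big(\frac{y-1}{y+1}\big)^{2\sigma}$. Since $\Psi'=4\sigma\Psi/(y^2-1)$, an integration by parts turns the bracket into $(1+y)^{-2}-\frac14$. The modulus is thus the constant $c$ of (2). Consequently

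$$
|z_m(t_1)|=\kappa\big(c\,U_{1m}+O(\sqrt\delta)\big),\qquad E(t_1)=8\pi\kappa^2\big(\Gamma-\Gamma_*+O(\sqrt\delta)\big).\tag{17}
$$

*Return.* We use Ważewski's shooting argument [20]. By Lemma 3 the orbit can leave $\mathcal S$ only through $q=0$ or $q=\delta$.

If $q=p=0$ and $z\ne0$, then $\dot p<0$, because $\sigma>0$. If $q=\delta$ and $p=0$, then $\dot p>0$. So an orbit that reaches either face from inside crosses it transversally. The corresponding parameter sets $\mathcal I_0$ and $\mathcal I_\delta$ are open and disjoint.

For the remaining set $\mathcal H$ of parameters, the orbit stays in $\mathcal S$. Then $\int\rho^2<\infty$, so $\rho\to0$ and the orbit is homoclinic.

Take $\sqrt\delta\ll\eta$. At the left end of $\mathcal I$, (14) and (17) keep $E\le-4\pi\eta\Gamma_*\kappa^2$. By (12) the orbit can neither reach $q=0$ nor converge to $a^s$, so this end lies in $\mathcal I_\delta$. At the right end $E\ge4\pi\eta\Gamma_*\kappa^2$. Then $p$ stays negative and bounded away from zero, so this end lies in $\mathcal I_0$. Hence $\mathcal H$ is nonempty.

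*Unfolding.* In a sufficiently small neighborhood of $a^s$, (10) gives $\dot p<0$ whenever $q<0$ and $p=0$. An orbit that crosses $q=0$ there therefore leaves on the side $q<0$. It follows that, near any point of $\mathcal H$, the sets $\mathcal I_0$, $\mathcal H$ and $\mathcal I_\delta$ coincide with $\{\mu<0\}$, $\{\mu=0\}$ and $\{\mu>0\}$.

By analyticity, the accumulation points of $\mathcal H$ form an open and closed subset of $\mathcal I$. This subset misses the endpoints, so $\mathcal H$ is finite. One of its points separates $\mathcal I_\delta$ from $\mathcal I_0$, and there $\mu$ changes sign. ∎

*Proof of (b).* Fix a short interval around $\Gamma_0$ at whose ends $\mu$ has opposite signs. Choose a point on the local unstable manifold of the saddle of $P$, continuously in $\Gamma$. Iterate $P^L$ a fixed number of times, until the point is back near the saddle. By (7), its signed distance from the local stable manifold has opposite signs at the two ends when $\varepsilon$ is small. So it vanishes in between. ∎

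### C. The return map

In (9), all $n-1$ complex pairs have the same real part. The usual assumption of a single leading pair fails for $n>2$, and we replace it by two lemmas.

**Lemma 5.** *If $k$ is small, then $\lim_{t\to\infty}e^{\beta t}|z_m(t)|>0$ on the homoclinic orbit, for every $m$.*

*Proof.* Set $t_1=0$. Linearization at $a^s$ shows that $z_*=\sup_{t\ge0}e^{\beta t}|z|$ is finite and that $e^{\beta t}(q,p)\to0$. The computation that gave (15) also gives

$$
\frac d{dt}\big[e^{\beta t}(W-\beta q)\big]\ge e^{\beta t}(\rho^2-2|z|^2).
$$

Put $J=\int_0^\infty e^{\beta t}\rho^2dt$. Then $J\le C\delta+2z_*\int|z|\le C\delta+Cz_*/\kappa$. From (15), $z_*\le C\kappa+C\delta\kappa J$. For small $\delta$ these imply $J\le C$.

Let $\chi=\kappa^{-1}\exp\big(\beta t+i\Omega t+i\int_0^t\vartheta\big)z$. By (10),

$$
\dot\chi=i\kappa^2e^{-2\beta t}e^{i\Omega t}\mathcal N(e^{-i\Omega t}\chi)+\mathcal R(t),\qquad \int_0^\infty|\mathcal R|\le C\delta .\tag{18}
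$$

Write $C_n$ for constants that depend only on $n$. For small $\delta$ we have $|\chi|\le2c$. Since $c^2/\Gamma\le16\pi$, we also have $\int|\dot\chi|\le C_nc$.

We need the frequencies to second order. At $\sigma=0$, site 1 responds to site 2 according to $i\dot w_1=\frac13(w_1-\bar w_1)+\kappa w_2$, to leading order. For $w_2=e^{-it}$ the co-rotating part of $w_1$ is $\frac43\kappa e^{-it}$. This shifts the frequency of site 2 by $\frac43\kappa^2$. The static field adds $-2|a_2^s|^2=-\frac23\kappa^2$. By analyticity in $\sigma$,

$$
\nu_m=\nu_0+\kappa b_m+\kappa^2\big(\tfrac23U_{1m}^2+O(\sigma)\big)+O(\kappa^3).
$$

Suppose that two pairs of indices have the same sum of $b_m$ and the same sum of $U_{1m}^2$. Then their cosines have the same sum and the same sum of squares, so the pairs coincide. For small $\sigma$ and $\kappa$, therefore,

$$
|\nu_m+\nu_{m_1}-\nu_{m_2}-\nu_{m_3}|\ge\kappa^2/C_n\quad\text{unless}\quad\{m,m_1\}=\{m_2,m_3\}.
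$$

In $\frac d{dt}|\chi_m|^2$ the terms with equal pairs vanish, because $\mathcal N$ has real coefficients. Every other cubic term of (18) contributes $\kappa^2e^{-2\beta t}$ times a quartic monomial in $\chi$ times an exponential of frequency at least $\kappa^2/C_n$.

One integration by parts now bounds the total change of $|\chi_m|^2$ by $C_nc^4+C\delta$. By (17) its initial value is $c^2U_{1m}^2+O(\sqrt\delta)$, and $U_{1m}\neq0$. Since $c\to0$ with $k$, the claim follows by taking $k$ small and then $\delta$ small. ∎

Now fix $\hat\gamma$. Take linearizing coordinates $(x_u,x_s,z)$, ordered as in (9), of high finite smoothness. Scale them so that the homoclinic orbit leaves through $\{x_u=1\}$ and returns through $\{|z|=1\}$, at a point with $z=z_0$. By Lemma 5, no component of $z_0$ vanishes.

On the entry section use $x_u$ and further coordinates $\theta$, centered at the point where the unstable manifold arrives. The map from the exit section to the entry section has the form

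$$
x_u=\mu+\Lambda z+O(|x_s|+|z|^2),\qquad \theta=O(|x_s|+|z|),\tag{19}
$$

where $\Lambda$ is a real-linear functional.

**Lemma 6.** *At $\Gamma_0$, $\Lambda\ne0$.*

*Proof.* Let $\varpi$ be the symplectic form. For any two solutions $v,v'$ of the variational equation, $e^{2\beta t}\varpi(v,v')$ is constant.

Take $v=\dot a$ along the homoclinic orbit, and let $v'$ point in a $z$ direction at the exit point. As $t\to-\infty$ the constant is $O(e^{(1+\sqrt2)\beta t})$, so it is zero. If $\Lambda=0$, these $v'$ and $\dot a$ span the tangent space of the stable manifold. Then $\dot a$ is $\varpi$-orthogonal to that space along the whole orbit.

Now let $v'$ point in a $z$ direction at the entry point. It is tangent to the stable manifold. Letting $t\to+\infty$ shows that $(\beta+i\Omega)z_0$ is $\varpi$-orthogonal to the whole $z$ eigenspace at $a^s$. That eigenspace is symplectic and $z_0\ne0$, which is a contradiction. ∎

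**Proposition 7.** *There are parameter intervals converging to $\Gamma_0$, and boxes in the entry section, on which the rescaled first-return map of (4) converges to*

$$
(X,Z)\mapsto(A-X^2+v\cdot Z,\ 0),\qquad |X|\le2,\quad|Z|\le1,\quad 0\le A\le2 .\tag{20}
$$

*The convergence is in $C^3$ jointly in $(X,Z,A)$. The vector $v$ is nonzero and can be chosen as small as we wish.*

*Proof.* By Lemmas 5 and 6,

$$
g(t)=\Lambda e^{-i\Omega t}z_0=\operatorname{Re}\Big(e^{-i\nu t}\sum_mg_me^{-i(\nu_m-\nu)t}\Big)
$$

has at least one coefficient $g_m\ne0$. The inner sum has mean square $\sum|g_m|^2$, so at some time its modulus exceeds $\frac12\max|g_m|$. Its first two derivatives are $O(\kappa\max|g_m|)$. Near that time, $e^{-\beta t}g$ is therefore $C^2$-close, relative to its size, to a nonzero sinusoid. Hence it has a nondegenerate positive maximum.

Rescale time so that $\beta=1$, call this maximum $t_*$, and put $\lambda=\sqrt2$. By Dirichlet's theorem there is a sequence $T\to\infty$ along which $e^{-i\Omega T}\to I$ at $\Gamma_0$.

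On the entry section write $x_u=e^{-\lambda(T+u)}$, so that the passage near the saddle takes time $T+u$. Put $\hat\mu=e^T\mu$ and $\epsilon_T=e^{-(\lambda-1)T}$. By (19), the return map $(u,\theta)\mapsto(\bar u,\bar\theta)$ satisfies

$$
\epsilon_Te^{-\lambda\bar u}=\hat\mu+G_T(u,\theta,\hat\mu),\qquad \bar\theta=O(e^{-T}).\tag{21}
$$

Let $\hat\mu$ vary near $-e^{-t_*}g(t_*)\ne0$. If $d$ is the order of the zero of $\mu$, then $\Gamma-\Gamma_0$ and its derivatives in $\hat\mu$ are $O(e^{-T/d})$. Differentiating the local flow in $\Gamma$ costs only powers of $T$. So $G_T$ converges, with any prescribed number of derivatives, to

$$
G(u,\theta)=e^{-u}\Lambda e^{-i\Omega u}z(\theta).
$$

The bound on $\bar\theta$ also holds for derivatives.

Let $u_T(\hat\mu)\to t_*$ be the critical point of $G_T(\cdot,0,\hat\mu)$. Put $D=-\frac12G_{uu}(t_*,0)>0$ and $b=\lambda e^{-\lambda t_*}$. For a fixed $\varsigma>0$ define

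$$
u=u_T-\epsilon_T\frac bDX,\qquad \theta=\varsigma\epsilon_T^2Z,\qquad A=\frac{D}{b^2\epsilon_T^2}\big[\hat\mu+G_T(u_T,0,\hat\mu)-\epsilon_Te^{-\lambda u_T}\big].
$$

The derivative of the bracket in $\hat\mu$ tends to 1. So $A$ is a smooth parameter that covers $[0,2]$.

Taylor expansion of (21) gives $\bar X=A-X^2+v\cdot Z+o(1)$ in $C^3$, with $v=\varsigma Db^{-2}G_\theta(t_*,0)$. Also $\bar Z=O(e^{(2\lambda-3)T})\to0$, since $2\sqrt2<3$.

Finally, the direction $-i\Omega z_0$ is tangent to the entry section. The derivative of $G$ in that direction is $e^{-t_*}g'(t_*)=e^{-t_*}g(t_*)>0$. Hence $v\ne0$. ∎

Choose $|v|\le0.01$ and fix one sufficiently large $T$. Only then is $\varepsilon$ taken small.

### D. Torus bifurcations

*Proof of (c).* The map $f_A(X)=A-X^2$ has superattracting cycles of period $2^j$ at values $0=A_0<A_1<\dots<1.41$ [21]. These are hyperbolic sinks of (20).

For $j\le M$ and $A$ near $A_j$, Proposition 7 therefore gives an attracting limit cycle of (4) that runs $2^j$ times along the homoclinic loop. By (7), $P$ has a nearby attracting invariant circle with $2^j$ loops. ∎

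### E. Manifold tangles and the chaotic attractor

*Proof of (d).* Take $A$ near $1.9$.

*Trapping.* The map (20) sends the box $\{|X|\le1.95,\ |Z|\le1\}$ into $\{|X|\le1.92,\ Z=0\}$. Let $\mathcal B$ be the product of this box, the ball $|\zeta|\le1$ and the circle of drive phases.

By (5), for small $\varepsilon$ the chain has a continuous first-return map $\Pi$ on $\mathcal B$. Its $(X,Z)$ components are uniformly close to (20), and it maps $\mathcal B$ into its interior. The orbits through $\bigcap_{j\ge0}\Pi^j(\mathcal B)$, sampled at drive phase zero, form an attractor $\mathcal A$ of $P$. Every orbit in $\mathcal A$ keeps repeating the large pulse, so $\mathcal A$ contains neither fixed point.

*Entropy.* We have $f_A^2(\pm0.1)<-1.6$ and $f_A^2(\pm1.3)>1.8$. Let $\mathcal B_\pm$ be the two slabs $0.1\le\pm X\le1.3$ of $\mathcal B$. Then $\Pi^2$ maps any path that crosses one slab to a path that crosses both.

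By induction every finite sequence of slabs is followed by some orbit. By compactness so is every bi-infinite sequence, and these orbits lie in the attractor. Thus $\Pi^2$ has a compact invariant set that factors onto the full two-shift. The return times are bounded, so $P|_{\mathcal A}$ has positive entropy.

*Transversality.* We use Marotto's snap-back argument [22]. The map $f_A$ has the repelling fixed point $X_+\approx0.966$, and $f_A(-X_+)=X_+$.

The inverse branch $X\mapsto\sqrt{A-X}$ takes $-X_+$ into $[0.4,1.3]$ in two steps, and it contracts that interval to $X_+$. So an iterate of $f_A$ maps a point near $X_+$, through $-X_+$, onto $X_+$ with nonzero derivative.

For (20), the local unstable manifold of $(X_+,0)$ lies on the $X$ axis. The local stable manifold is $\{A-X^2+v\cdot Z=X_+\}$, which is transverse to that axis. An iterate of the first therefore crosses the second transversally, and this survives $C^1$ perturbation.

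Hence (4) has a saddle limit cycle with a transverse homoclinic orbit. By (7), $P$ has a saddle circle with a transverse homoclinic intersection. The circle lies in $\mathcal A$, and so does its unstable manifold.

The conditions used in (a), (c) and (d) are open, and Lemma 1 keeps all contacts closed. This completes the proof of the Theorem. ∎

For the envelope equation one can say more. An SRB measure is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

**Corollary.** *For small $k$ and $\hat\gamma$, the return map of (4) has an SRB measure for a set of $\Gamma$ of positive Lebesgue measure.*

*Proof.* Wang and Young [23] prove this conclusion for families of embeddings of (interval)×(disk) into itself that are sufficiently $C^3$-close to $(F_A(X,Z),0)$. They require three conditions at some parameter $A_*$:

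1. $F_{A_*}(\cdot,0)$ is a Misiurewicz map of the interval into its interior.
2. Its critical value and the continuation of that point with the same itinerary move at different speeds in $A$.
3. $\partial_ZF\ne0$ at the critical point.

Take $|X|\le1.7$ and $A\in[1.5,1.6]$, and let $X_+(A)=(\sqrt{1+4A}-1)/2$. The function $f_A^2(0)+X_+=A-A^2+X_+$ changes sign on this range and has negative derivative. At its zero, $f_A^3(0)$ is the repelling fixed point. This gives the first two conditions, and $v\ne0$ is the third. ∎

## V. Conclusions and Future Challenges

We have proved that a boundary-driven dimer granular crystal of any even length $N\ge4$ displays the global phenomena proposed in [5]. The middle-branch saddle has a homoclinic orbit. There are tori that have doubled any prescribed number of times, where two doublings had been seen numerically. A chaotic attractor follows them and coexists with the low-amplitude state. None of this requires loss of contact.

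The proof also identifies a mechanism. During one pulse of the first light bead, damping raises the rotating-frame energy by $8\pi\beta$, while radiation into the optical band carries away $\nu c^2\kappa^2$. The orbit returns to the saddle when the two are equal, which is the first relation in (8).

Several questions remain open.

- The smallness conditions are not quantified. The experimental values of [4,5], the large attractor observed there, and the exactly free end $k=0$ are not covered.
- The transverse tangle in (d) belongs to a saddle torus. We have not shown that the intersection in (b) is transverse.
- We have not described the transitions between successive tori, or connected the tori to a Neimark–Sacker bifurcation.
- The SRB measures are established only for (4). In the chain the drive phase adds a neutral direction, and we do not exclude stable motions inside $\mathcal A$.
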